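\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HF}{H^{\mathrm{F}}_\alpha}

\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Polaron dynamics: a short proof]{A short proof of the Frank--Schlein theorem on polaron dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank and Schlein showed that, to leading order at strong coupling, the Fr\"ohlich evolution of a perturbed Pekar state leaves the phonon field frozen, while the electron obeys a linear Schr\"odinger equation. We give a short proof of their theorem under its original hypotheses. It consists of Duhamel's formula, a Cauchy--Schwarz estimate and an elementary interpolation inequality for unitary groups.
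\end{abstract}

\maketitle

\section{Introduction and main result}

In Fr\"ohlich's model \cite{Fr} of an electron in a polar crystal, the electron is coupled linearly to a quantized field of phonons. The Hilbert space is $\cH=L^2(\R^3)\otimes\mathcal F$, with $\mathcal F$ the bosonic Fock space over $L^2(\R^3)$, and in strong coupling units the Hamiltonian is
$$
\HF = p^2 + \cN + \int_{\R^3} \frac{dk}{|k|} \left( e^{-ik\cdot x} a_k + e^{ik\cdot x} a_k^* \right),
\qquad
\cN = \int_{\R^3} dk\, a_k^* a_k \,,
$$
where $p=-i\nabla_x$. The coupling constant $\alpha>0$ appears only in the relations
$$
[a_k,a_{k'}^*]=\alpha^{-2}\delta(k-k') \,,\qquad [a_k,a_{k'}]=0 \,.
$$
Because $|k|^{-1}$ is not square integrable at infinity, $\HF$ has to be defined through its quadratic form. We do this in Section \ref{sec:forms}.

For large $\alpha$, Pekar \cite{Pe} proposed to work with the states $\psi\otimes W(\alpha^2\phi)\Omega$, where $\psi\in H^1(\R^3)$, $\phi\in L^2(\R^3)$, $\Omega$ is the vacuum and $W(f)=\exp(a^*(f)-a(f))$. Such states give the ground state energy to leading order \cite{DoVa,LiTh}. We recall that the Weyl operator $W(\alpha^2\phi)$ is unitary, maps $D(\cN^{1/2})$ onto itself and satisfies
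\begin{equation}\label{eq:weyl}
a_k W(\alpha^2\phi) = W(\alpha^2\phi) \left( a_k+\phi(k) \right).
\end{equation}
Replacing $a_k$ by $\phi(k)$ in $\HF$ produces an operator on the electron alone,
$$
H_\phi = p^2+V_\phi+\|\phi\|^2 \,,
\qquad
V_\phi(x) = 2\re \int_{\R^3} \frac{dk}{|k|}\, e^{-ik\cdot x}\phi(k) \,.
$$
Frank and Schlein \cite{FrSc} proved that this operator also governs the dynamics. For Pekar's states their result is the following.

\begin{theorem}\label{product}
Given $\phi\in L^2(\R^3)$ and $\alpha_0>0$, there is a constant $C$, determined by $\alpha_0$ and an upper bound on $\|\phi\|$, such that
$$
\left\| \left( e^{-i\HF t} - e^{-iH_\phi t} \right) \psi\otimes W(\alpha^2\phi)\Omega \right\|^2
\leq 2\alpha^{-2} \|\psi\|_{H^1}^2 \left( e^{C|t|}-1 \right)
$$
whenever $\psi\in H^1(\R^3)$, $\alpha\geq\alpha_0$ and $t\in\R$.
\end{theorem}

This is the case $\Psi=\psi\otimes\Omega$, $M=\|\psi\|_{H^1}$ of their main theorem \cite[Theorem 2]{FrSc}, which we shall prove in the following explicit form.

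\begin{theorem}\label{main}
Given $\phi\in L^2(\R^3)$ and $\alpha_0>0$, put
\begin{equation}\label{eq:lambda}
\lambda=\max\left\{ (16\pi)^2,\ 8\|\phi\|,\ \alpha_0^{-1} \right\}
\qquad\text{and}\qquad C=6\lambda \,.
\end{equation}
If $\alpha\geq\alpha_0$ and if $\Psi\in\cH$ obeys
\begin{equation}\label{eq:hyp}
\|(p^2+\cN+1)^{1/2}\Psi\|\leq M \,,
\qquad
\|(p^2+1)^{1/2}\cN\Psi\|\leq M\alpha^{-2} \,,
\end{equation}
then at every time $t\in\R$
\begin{align*}
\left\| \left( e^{-i\HF t} - e^{-iH_\phi t} \right) W(\alpha^2\phi)\Psi \right\|^2
& \leq 2M^2\alpha^{-2} \left( C|t|+\tfrac12 C^2t^2 \right) \\
& \leq 2M^2\alpha^{-2} \left( e^{C|t|}-1 \right).
\end{align*}
\end{theorem}

The bound in \cite{FrSc} is the exponential one. It was noted in \cite{Gr,LeRaScSe} that the original argument can be adjusted to reach times $|t|=o(\alpha)$, so our contribution is the proof and not the polynomial dependence on $t$.

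Later work has mostly concerned the finer approximation by the Landau--Pekar equations. Frank and Gang \cite{FrGa} justified it for $|t|=o(\alpha)$ and more regular product states. Longer times were reached in \cite{Gr,LeRaScSe,Mi,LeMiRaScSe}, for an electron that starts in the ground state of $H_\phi$. Griesemer \cite{Gr} also gave a very short argument for regular product states, but it bounds the squared error by $O(|t|/\alpha)$ and so gives only half the rate in Theorem \ref{main}. The only earlier proof of Theorem \ref{main} in full generality that we know of is the original one. It splits the interaction at a momentum cut-off, uses the commutator method of Lieb and Yamazaki \cite{LiYa} and a second commutator identity, integrates by parts in time, estimates six error terms and concludes with Gronwall's inequality.

Our argument runs as follows. With $c=\lambda^2-\|\phi\|^2$ we set
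$$
K = H_\phi + c \,,
\qquad
L = W^*(\alpha^2\phi) \HF W(\alpha^2\phi) + c \,.
$$
As in \cite{FrSc}, we remove the Weyl operator, which commutes with $H_\phi$, and get
\begin{equation}\label{eq:reduction}
\left\| \left( e^{-i\HF t} - e^{-iH_\phi t} \right) W(\alpha^2\phi)\Psi \right\|
= \left\| e^{iLt}e^{-iKt}\Psi-\Psi \right\| .
\end{equation}
Formally, \eqref{eq:weyl} gives
$$
L-K=\cN+A+A^* \,,
\qquad
A=\int_{\R^3} dk \left( \frac{e^{-ik\cdot x}}{|k|}+\overline{\phi(k)} \right) a_k \,.
$$
In Duhamel's formula this difference acts on $e^{-iKs}\Psi$. The part $\cN+A$ yields a vector of norm $O(\alpha^{-1})$. The part $A^*$ leads out of $\cH$, and yields such a vector only after multiplication by $L^{-1/2}$. Thus we lose a factor $L^{1/2}$, and this is the whole difficulty. Our observation is that, after integration in time, the factor $L^{1/2}$ can be exchanged for a factor $K^{1/2}$ on the initial state, where \eqref{eq:hyp} controls it. This exchange, Proposition \ref{exchange}, is possible for any two non-negative operators and takes a few lines to prove. We need no momentum cut-off, no Lieb--Yamazaki commutators and no Gronwall argument.

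No result of \cite{FrSc} is assumed below. The one estimate that we borrow from there, Lemma \ref{cs}, is proved in full.


\section{Form bounds}\label{sec:forms}

From now on $\alpha\geq\alpha_0$, $\lambda$ is given by \eqref{eq:lambda}, and
$$
T=(p^2+\lambda^2)^{1/2} \,,\qquad \cN_+=\cN+\alpha^{-2} \,.
$$
Inner products are linear in the second argument.

\subsection{A Cauchy--Schwarz estimate}

The following variant of \cite[Lemma 10]{FrSc} contains all that we need to know about the interaction; see also \cite{GrWu,LeMiRaScSe}. It is known that bounds of this kind can replace the Lieb--Yamazaki method in the construction of $\HF$ \cite{LaSc}, \cite[Appendix A]{LaMiMy}.

\begin{lemma}\label{cs}
For $\eta\in\cH$ and any measurable family of vectors $\xi_k\in D(T)$,
$$
\int_{\R^3} \frac{dk}{|k|} \left| \langle \eta, e^{-ik\cdot x}\xi_k \rangle \right|
\leq \frac18\, \|\eta\| \left( \int_{\R^3} dk\, \|T\xi_k\|^2 \right)^{1/2} .
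$$
\end{lemma}

\begin{proof}
We have $|\langle \eta, e^{-ik\cdot x}\xi_k \rangle|\leq \|T^{-1}e^{ik\cdot x}\eta\|\,\|T\xi_k\|$ and
$$
\|T^{-1}e^{ik\cdot x}\eta\|^2=\left\langle\eta,\left((p+k)^2+\lambda^2\right)^{-1}\eta\right\rangle .
$$
By Cauchy--Schwarz it therefore suffices to note that, for every $p\in\R^3$,
$$
\int_{\R^3} \frac{dk}{k^2\left((p+k)^2+\lambda^2\right)}
\leq 2\int_{\R^3} \frac{dk}{k^2(k^2+\lambda^2)} = \frac{4\pi^2}{\lambda} \leq \frac1{64} \,.
$$
For the first inequality, replace both $|k|$ and $|p+k|$ by the smaller of the two.
\end{proof}

\subsection{The operator $K$}

We have $K=T^2+V_\phi$, understood as a sum of forms on $D(T)$. Lemma \ref{cs} with $\xi_k=\phi(k)\xi$, together with $\|\phi\|\leq\lambda\leq T$, gives
$$
|\langle\xi,V_\phi\xi\rangle| \leq \tfrac14 \|\phi\|\,\|\xi\|\,\|T\xi\| \leq \tfrac14\|T\xi\|^2 \,.
$$
Hence $K$ is self-adjoint with form domain $D(T)$, and
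\begin{equation}\label{eq:K}
\tfrac34\, T^2\leq K\leq \tfrac54\, T^2 \,.
\end{equation}
Since $e^{-iKs}$ preserves the form of $K$, it follows that
\begin{equation}\label{eq:energy}
\|Te^{-iKs}\xi\|\leq 2\|T\xi\| \qquad\text{for}\ \xi\in D(T),\ s\in\R \,.
\end{equation}
Note that $K$ and $T$ act on the electron only and thus commute with $\cN$.

\subsection{The operator $L$}

For $\xi=(\xi^{(0)},\xi^{(1)},\ldots)\in\cH$ and almost every $k$, let
$$
(b_k\xi)^{(n)}(x;k_1,\ldots,k_n)=\xi^{(n+1)}(x;k,k_1,\ldots,k_n) \,.
$$
This is $(a_k\xi)^{(n)}$ without its factor $\alpha^{-1}\sqrt{n+1}$. So $b_k$ commutes with $T$, and
\begin{equation}\label{eq:b}
\int_{\R^3} dk\, \|b_k\xi\|^2\leq\|\xi\|^2 \,,
\qquad
a_k=\cN_+^{1/2}b_k=b_k\,\cN^{1/2} \quad\text{on}\ D(\cN^{1/2}) \,.
\end{equation}
By Lemma \ref{cs} with $\xi_k=b_k\xi$, the weak integral
$$
B\xi=\int_{\R^3} dk \left( \frac{e^{-ik\cdot x}}{|k|}+\overline{\phi(k)} \right) b_k\xi
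$$
exists for $\xi\in D(T)$ and, since $8\|\phi\|\leq\lambda\leq T$, satisfies
\begin{equation}\label{eq:B}
\|B\xi\|\leq \tfrac18\|T\xi\|+\|\phi\|\,\|\xi\| \leq \tfrac14\|T\xi\| \,.
\end{equation}

The quadratic form of $\HF$ is defined on $\cQ=D(T)\cap D(\cN^{1/2})$ by
$$
q[\xi]=\|p\xi\|^2+\int_{\R^3} dk\,\|a_k\xi\|^2
+2\re\int_{\R^3}\frac{dk}{|k|}\,\langle\xi,e^{-ik\cdot x}a_k\xi\rangle \,.
$$
The last integral converges absolutely by \eqref{eq:b} and Lemma \ref{cs}. The Weyl operator maps $\cQ$ onto itself, and \eqref{eq:weyl} and \eqref{eq:b} show that
\begin{equation}\label{eq:form}
q[W(\alpha^2\phi)\xi]+c\|\xi\|^2
=\|K^{1/2}\xi\|^2+\|\cN^{1/2}\xi\|^2+2\re\langle\cN_+^{1/2}\xi,B\xi\rangle \,.
\end{equation}
By \eqref{eq:B} and $\alpha^{-2}\leq\lambda^2\leq T^2$, the modulus of the last term is at most
$$
\tfrac14\|T\xi\|^2+\tfrac14\|\cN_+^{1/2}\xi\|^2
\leq \tfrac12\|T\xi\|^2+\tfrac14\|\cN^{1/2}\xi\|^2 \,.
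$$
In view of \eqref{eq:K}, the form \eqref{eq:form} lies between $\frac14(T^2+\cN)$ and $\frac74(T^2+\cN)$. Consequently $q$ is closed and bounded below, which defines the self-adjoint operator $\HF$, and \eqref{eq:form} is the form of $L$. In particular $L\geq\frac14T^2\geq\frac14\lambda^2$, and \eqref{eq:B} implies
\begin{equation}\label{eq:BL}
\|BL^{-1/2}\|\leq\tfrac12 \,.
\end{equation}


\section{Proof of Theorem \ref{main}}

The exchange of $L^{1/2}$ for $K^{1/2}$ rests on the following general fact.

\begin{proposition}\label{exchange}
Let $K$ and $L$ be any non-negative self-adjoint operators in a Hilbert space, let $R$ be bounded, and for $t\in\R$ define the strong integral
$$
X=\int_0^t ds\, e^{iLs}Re^{-iKs} \,.
$$
Then $X$ maps $D(K^{1/2})$ into $D(L^{1/2})$, and
$$
\|L^{1/2}X\Phi\|^2\leq 3\|R\|^2\left( |t|\,\|\Phi\|^2+t^2\|K^{1/2}\Phi\|^2 \right).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{exchange}]
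Let $\Phi=\cN_+^{1/2}\Psi$. By Cauchy--Schwarz and \eqref{eq:hyp},
$$
\|(p^2+1)^{1/2}\Phi\|^2\leq\|(p^2+1)^{1/2}\Psi\|\,\|(p^2+1)^{1/2}\cN_+\Psi\|\leq 2M^2\alpha^{-2} \,.
$$
Since $\lambda\geq\max\{1,\alpha^{-1}\}$, we therefore have
\begin{equation}\label{eq:data}
\|\Phi\|\leq\sqrt2\,M\alpha^{-1} \,,\qquad
\|T\Phi\|\leq\sqrt2\,\lambda M\alpha^{-1} \,,\qquad
\|\cN\Psi\|\leq\lambda M\alpha^{-1} \,.
\end{equation}

Fix a unit vector $\eta\in D(L)$, and put $u_s=e^{-iLs}\eta$ and $v_s=e^{-iKs}\Psi$. Both vectors lie in $\cQ\subset D(K^{1/2})$, and $u_s$ is differentiable in norm. The product rule, the polarized version of \eqref{eq:form} and the identity in \eqref{eq:b} give
\begin{align*}
-i\frac{d}{ds}\langle u_s,v_s\rangle
& = \langle Lu_s,v_s\rangle-\langle K^{1/2}u_s,K^{1/2}v_s\rangle \\
& = \langle u_s,(\cN+B\cN^{1/2})v_s\rangle+\langle Bu_s,\cN_+^{1/2}v_s\rangle \,.
\end{align*}
With $R=(BL^{-1/2})^*$, the last term equals $\langle L^{1/2}\eta,e^{iLs}Re^{-iKs}\Phi\rangle$. Integration yields Duhamel's formula
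\begin{equation}\label{eq:duhamel}
\langle\eta,e^{iLt}e^{-iKt}\Psi-\Psi\rangle
= i\int_0^t ds\,\langle u_s,(\cN+B\cN^{1/2})v_s\rangle
+ i\langle L^{1/2}\eta,X\Phi\rangle \,,
\end{equation}
where $X$ is as in Proposition \ref{exchange}.

For the first term on the right we use \eqref{eq:B} and \eqref{eq:energy}, which give
$$
\|(\cN+B\cN^{1/2})v_s\|
\leq\|\cN\Psi\|+\tfrac14\|Te^{-iKs}\cN^{1/2}\Psi\|
\leq\|\cN\Psi\|+\tfrac12\|T\Phi\| \,.
$$
For the second term we have $\|R\|\leq\frac12$ by \eqref{eq:BL}, so Proposition \ref{exchange} and \eqref{eq:K} give
$$
|\langle L^{1/2}\eta,X\Phi\rangle|\leq\|L^{1/2}X\Phi\|\leq|t|^{1/2}\|\Phi\|+|t|\,\|T\Phi\| \,.
$$
Taking the supremum over $\eta$ in \eqref{eq:duhamel} and inserting \eqref{eq:data}, we obtain
\begin{align*}
\left\|e^{iLt}e^{-iKt}\Psi-\Psi\right\|
& \leq |t|^{1/2}\|\Phi\|+|t|\left(\|\cN\Psi\|+\tfrac32\|T\Phi\|\right) \\
& \leq M\alpha^{-1}\left(\sqrt{2|t|}+4\lambda|t|\right).
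\end{align*}
The square of the right side is at most $2M^2\alpha^{-2}(2|t|+16\lambda^2t^2)$. As $2\leq C$ and $16\lambda^2\leq\frac12C^2$, the theorem follows from \eqref{eq:reduction}.
\end{proof}

Proposition \ref{exchange} comes from interpolating between a bound on $X$ and a bound on $LX$. The interpolation step is a case of Heinz's inequality \cite{He}, and we carry it out by the spectral radius argument familiar from Pedersen's proof \cite{Ped} of that inequality. Recall that the spectral radius $r$ of bounded operators satisfies $r(YZ)=r(ZY)$ and $r(Y)\leq\|Y\|$, with equality in the latter if $Y$ is self-adjoint.

\begin{proof}[Proof of Proposition \ref{exchange}]
We may assume that $t\neq0$ and $\|R\|=1$, so that $\|X\|\leq|t|$. Suppose first that $L$ is bounded. Integrating the derivative of $e^{iLs}Re^{-iKs}$, we find
$$
LX=XK-i\left(e^{iLt}Re^{-iKt}-R\right) \qquad\text{on}\ D(K) \,.
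$$
With $S=(1+|t|K)^{-1/2}$ this implies $\|LXS^2\|\leq|t|\,\|KS^2\|+2\leq3$. Hence
$$
\|L^{1/2}XS\|^2=r(SX^*LXS)=r(X^*LXS^2)\leq\|X\|\,\|LXS^2\|\leq3|t| \,.
$$
Applied to the vector $S^{-1}\Phi$, this is the asserted inequality.

If $L$ is unbounded, let $P_n$ be its spectral projection for the interval $[0,n]$. Replacing $L$ by $LP_n$ and $R$ by $P_nR$ turns $X$ into $P_nX$. So $\|L^{1/2}P_nX\Phi\|^2$ obeys the asserted bound for every $n$, and monotone convergence finishes the proof.
\end{proof}


\end{document}
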